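\documentclass[prd,aps,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\sixj}[6]{\begin{Bmatrix}#1&#2&#3\\#4&#5&#6\end{Bmatrix}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Baryon magnetic moment in large-$N_c$ chiral perturbation theory: Nondegenerate baryons, arbitrary $N_c$, and sum rules at order $p^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop corrections to baryon magnetic moments in large-$N_c$ chiral perturbation theory are obtained in closed form for an arbitrary number of colors $N_c$. Every operator of the $1/N_c$ expansion is retained at every vertex, and both hyperfine and flavor-breaking baryon mass differences are kept to all orders. At $N_c=3$, agreement with heavy baryon chiral perturbation theory follows for all 27 moments with nondegenerate baryons. The part of the order-$p^4$ result that no counterterm can modify is then determined in full. Apart from isospin relations, it consists of six sum rules. One of them, $\mu_{\Delta^-}-3\mu_{{\Sigma^*}^-}+3\mu_{{\Xi^*}^-}-\mu_{\Omega^-}=0$, receives no correction through this order. The violations of the other five are given by finite expressions. They contain a term of order $m_q\ln m_q$, generated by the flavor splitting of the baryon masses, which dominates the violation of the Okubo relation.
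\end{abstract}

\maketitle

\section{Introduction}

Flavor $SU(3)$ symmetry fixes the magnetic moments of the octet baryons in terms of two constants \cite{cg}. Once the symmetry is broken to first order, a single relation survives besides the one implied by isospin. It was found by Okubo \cite{okubo} and, with the phases used below, reads
\begin{equation}
\mu_n+\mu_{\Xi^0}-\tfrac12(\mu_{\Sigma^0}+3\mu_\Lambda)-\sqrt3\,\mu_{\Sigma^0\Lambda}=0 . \label{eq:okubo}
\end{equation}

Meson loops add corrections of orders $\mathcal{O}(m_q^{1/2})$ and $\mathcal{O}(m_q\ln m_q)$ \cite{caldi}. For the octet they were evaluated in heavy baryon chiral perturbation theory (HBCHPT) in Ref.~\cite{jlms}, and their effect on Eq.~(\ref{eq:okubo}) was examined in Refs.~\cite{bos,dh}. The octet calculation was completed to order $p^4$ without the decuplet in Ref.~\cite{ms}, where baryon mass insertions are included, and was extended to intermediate decuplet states in Ref.~\cite{prm}. Decuplet and transition moments were computed in Refs.~\cite{li1,li2} with one common mass for each multiplet. All these works are specific to $N_c=3$.

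The combined expansion in $1/N_c$ and chiral corrections \cite{djm94,djm95,jen96,fhjm} was applied to magnetic moments in Refs.~\cite{rfm09,rfm14}. Flores-Mendieta, Garc\'{\i}a, Hern\'andez, and Trejo \cite{fght} then reduced all the operator structures that contribute at $N_c=3$, and showed that the octet moments agree with HBCHPT. In their $\mathcal{O}(m_q\ln m_q)$ graphs the decuplet-octet mass difference $\Delta$ was set to zero, and lifting this restriction was left as an open problem. A later analysis of the closely related axial current retains three terms of the power series in $\Delta$ \cite{univ}. Fernando and Goity \cite{fg} treat generic $N_c$ with hyperfine splittings, but keep only the leading operator at the loop vertices and omit the flavor splitting of the baryon masses.

The present paper has two aims. The first is to remove all these restrictions at once. The one-loop correction is given in Eq.~(\ref{eq:master}) for any $N_c$, for the entire operator series, and for any isospin-symmetric baryon spectrum. The second is to extract the predictions that do not depend on counterterms. At order $p^4$ the latter absorb all but six combinations of the moments allowed by isospin. These six are computed in Eqs.~(\ref{eq:R1})--(\ref{eq:R6}), taking into account every graph of that order.

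The paper is organized as follows. The operator series is summed in Sec.~\ref{sec:op}, and its matrix elements are listed in Sec.~\ref{sec:tree}. One-loop corrections are evaluated and compared with earlier results in Sec.~\ref{sec:loop}. Symmetry breaking and sum rules are the subject of Sec.~\ref{sec:sb}. A numerical estimate is given in Sec.~\ref{sec:num}, followed by closing remarks in Sec.~\ref{sec:con}. Three appendixes contain the details.

\section{\label{sec:op}Operator analysis in the $1/N_c$ expansion}

The framework is the baryon chiral Lagrangian of Ref.~\cite{jen96}, with the normalizations of Ref.~\cite{fght}. Isospin symmetry is assumed, $N_c$ is odd, and the mesons in the loops are $P=\pi,K,\eta$. Baryons fill the symmetric $N_c$-quark representation of $SU(6)$, whose generators are $J^k$, $T^c$, and $G^{kc}$. The meson field $\pi^c$ couples through $A^{kc}\nabla^k\pi^c/f$, where $f\approx93$ MeV and \cite{djm95}
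\begin{equation}
A^{kc}=a_1G^{kc}+\sum_{n=2,3}^{N_c}\frac{b_n}{N_c^{n-1}}\mathcal{D}_n^{kc}+\sum_{n=3,5}^{N_c}\frac{c_n}{N_c^{n-1}}\mathcal{O}_n^{kc}. \label{eq:series}
\end{equation}
Here $\mathcal{D}_2^{kc}=J^kT^c$, $\mathcal{D}_3^{kc}=\{J^k,\{J^r,G^{rc}\}\}$, and $\mathcal{O}_3^{kc}=\{J^2,G^{kc}\}-\frac12\mathcal{D}_3^{kc}$. The remaining operators follow by repeated anticommutation with $J^2$.

The series can be summed. Let $\cP_j$ project onto spin $j$. Since $\{J^r,G^{rc}\}$ is a rotational scalar, $\mathcal{D}_3^{kc}$ is diagonal in $j$, and the projection theorem gives $\cP_j\mathcal{D}_3^{kc}\cP_j=4j(j+1)\cP_jG^{kc}\cP_j$. Hence $\mathcal{O}_3^{kc}$ has no diagonal part, and it equals $2(j+1)^2G^{kc}$ between spins $j$ and $j+1$. An anticommutator with $J^2$ multiplies these two kinds of operators by $x_j=2j(j+1)$ and $y_j=2(j+1)^2$, respectively. Therefore
\begin{equation}
A^{kc}=\sum_j\left[\cP_j(\alpha_jG^{kc}+\beta_jJ^kT^c)\cP_j+\gamma_j(\cP_{j+1}G^{kc}\cP_j+\mathrm{H.c.})\right], \label{eq:summed}
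\end{equation}
with
\begin{equation}
\alpha_j=a_1+2\sum_{n=3,5}^{N_c}\frac{b_nx_j^{(n-1)/2}}{N_c^{n-1}},\qquad
\beta_j=\sum_{n=2,4}^{N_c-1}\frac{b_nx_j^{(n-2)/2}}{N_c^{n-1}},\qquad
\gamma_j=a_1+\sum_{n=3,5}^{N_c}\frac{c_ny_j^{(n-1)/2}}{N_c^{n-1}}.
\end{equation}
At $N_c=3$ these are related to the HBCHPT couplings by
\begin{equation}
\alpha_{1/2}=2D,\qquad \beta_{1/2}=2F-\tfrac43D,\qquad \gamma_{1/2}=-\cC,\qquad \alpha_{3/2}+3\beta_{3/2}=-\tfrac23\cH . \label{eq:dict}
\end{equation}
Only the last combination occurs for $j=\frac32$, because $3G^{kc}=J^kT^c$ on the decuplet.

\section{\label{sec:tree}Baryon magnetic moment at tree level}

The magnetic moment operator is $M^k=M^{k3}+M^{k8}/\sqrt3$, where $M^{kc}$ has the form (\ref{eq:summed}) with independent coefficients $\tilde\alpha_j$, $\tilde\beta_j$, $\tilde\gamma_j$. At $N_c=3$, Eq.~(\ref{eq:dict}) holds for them with $(D,F,\cC,\cH)$ replaced by $(\mu_D,\mu_F,\frac12\mu_T,-3\mu_C)$.

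An isospin multiplet is labeled by $B=(j,I,s)$ \cite{djm94}. It has $2s$ strange quarks of total spin $s$, and light quarks whose spin and isospin both equal $I$. The spins are coupled in the order $I\otimes s\to j$, with $I+s\le N_c/2$. Its mass is denoted by $E_B$ and its projector by $\cP_B$. The abbreviations $[a]=2a+1$ and $\rho_a=\sqrt{a(a+1)(2a+1)}$ will be used.

For an operator $X$ of spin 1 and isospin $t$, reduced matrix elements are defined by
\begin{equation}
\langle B'm'i'|X_{\mu\nu}|Bmi\rangle=\frac{\langle jm\,1\mu|j'm'\rangle\langle Ii\,t\nu|I'i'\rangle}{\sqrt{[j'][I']}}\,X_{B'B}. \label{eq:we}
\end{equation}
The components of $A^{kc}$ that couple to $\pi$, $K$, $\eta$ have $t=1,\frac12,0$, and their reduced matrix elements are called $A^P_{B'B}$. Matrix elements of the $SU(6)$ generators for arbitrary $N_c$ are known \cite{djm94,mst,ps}. A form adapted to the full operator (\ref{eq:summed}) is derived in Appendix~\ref{app:me}. Let $g_{jj}=\alpha_j$, $g_{j+1,j}=g_{j,j+1}=\gamma_j$, and
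\begin{equation}
\ell_{B'B}=(-1)^{I'+s+j+1}\sqrt{[j][j']}\sixj{I'}{j'}{s}{j}{I}{1}.
\end{equation}
For pions, $s'=s$ and
\begin{equation}
A^\pi_{B'B}=\tfrac14g_{j'j}\ell_{B'B}\sqrt{[I][I']}\sqrt{(N_c-2s+2)^2-\{I'(I'+1)-I(I+1)\}^2}+\delta_{B'B}\beta_j\rho_j\rho_I . \label{eq:Api}
\end{equation}
For the $\eta$, $(I',s')=(I,s)$ and $A^\eta_{B'B}=\sqrt{[I]}\,a_{j'j}(I,s)$, where
\begin{equation}
2\sqrt3\,a_{j'j}(I,s)=3g_{j'j}\ell_{B'B}\rho_I+\delta_{j'j}\rho_j\{(N_c-6s)\beta_j-2\alpha_j\}. \label{eq:Aeta}
\end{equation}
For kaons, $s'=s\pm\frac12$ and
\begin{equation}
A^K_{B'B}=\sqrt{\tfrac23}\left\{\kappa_{j'}(I',s';I,s)\,a_{j'j}(I,s)-a_{j'j}(I',s')\,\kappa_j(I',s';I,s)\right\}, \label{eq:AK}
\end{equation}
where
\begin{subequations}\label{eq:kappa}
\begin{eqnarray}
\kappa_j(I+\tfrac12,s-\tfrac12;I,s)&=&\sqrt{(j-I+s)(j+I-s+1)(\tfrac12N_c+I-s+2)},\\
\kappa_j(I-\tfrac12,s-\tfrac12;I,s)&=&\sqrt{(j+I+s+1)(I+s-j)(\tfrac12N_c-I-s+1)},\\
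\kappa_j(I,s;I',s-\tfrac12)&=&(-1)^{I-I'+1/2}\kappa_j(I',s-\tfrac12;I,s).
\end{eqnarray}
\end{subequations}
Any element that involves a nonexistent multiplet is zero.

The isovector and isoscalar magnetic elements, $M^{(1)}_{B'B}$ and $M^{(0)}_{B'B}$, are $A^\pi_{B'B}$ and $A^\eta_{B'B}$ with tilded coefficients. With $m=\min(j,j')$, the moments are
\begin{equation}
\mu_{B'B}=\frac{\langle jm\,10|j'm\rangle}{\sqrt{[j'][I']}}\left\{\langle II_3\,10|I'I_3\rangle M^{(1)}_{B'B}+\tfrac{1}{\sqrt3}M^{(0)}_{B'B}\right\}. \label{eq:mu}
\end{equation}
In this basis $\mu_{\Sigma^0\Lambda}=-\mu_D/\sqrt3$ at $N_c=3$. This moment is quoted with the opposite sign in Ref.~\cite{fght}, whose conventions are otherwise the same.

\section{\label{sec:loop}One-loop corrections to baryon magnetic moments}

The graphs are those of Figs.~1 and 2 of Ref.~\cite{fght}. In loop 1 the photon couples to the meson. In loops 2(a)--2(d) it couples through $M^k$ to the baryon inside the loop, and wave function renormalization is included. Loop 2(e) is the tadpole. As in Refs.~\cite{fhjm,fg}, the baryon propagator is written as a sum over projectors. The resulting products of operators will be evaluated directly, without reduction to an operator basis.

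All integrals are expressed through $L=\ln(m^2/\mu^2)$ and
\begin{equation}
S(m,\delta)=\int_m^\infty\frac{d\omega}{\sqrt{\omega^2-m^2}\,(\omega+\delta-i0)} ,
\end{equation}
which equals $\arccos(\delta/m)/\sqrt{m^2-\delta^2}$ for $|\delta|<m$. It becomes complex for $\delta<-m$, where the external baryon can decay. Moments of unstable baryons are understood as the complex values at the pole.

\subsection{Order $\mathcal{O}(m_q^{1/2})$ correction}

For vanishing photon energy, an intermediate multiplet $n$ contributes \cite{jlms,fght}
\begin{equation}
\epsilon^{ijk}f^{abQ}A^{ia}\cP_nA^{jb}\,I_1(m_P,E_n-E_B),\qquad
I_1(m,\delta)=\frac{M_N}{8\pi^2f^2}\left\{2(m^2-\delta^2)S-\delta L\right\},
\end{equation}
where $a$ and $b$ run over the components of $P$.

A transition involves a real photon of energy $q^0=E_{B'}-E_B$ and transverse polarization $\boldsymbol\varepsilon$. Since $q^2=0$, the two meson propagators combine into $\int_0^1dx\,(l^2-m^2)^{-2}$, with $l=k+xq$. The shift replaces $E_n-E_B$ by $E_n-E_B-xq^0$ in the baryon propagator. After angular integration, the numerator $(k+q)^ik^j\,\boldsymbol\varepsilon\cdot\mathbf{k}$ is proportional to
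\begin{equation}
(1-x)q^i\varepsilon^j-x\,\varepsilon^iq^j=\tfrac12(q^i\varepsilon^j-\varepsilon^iq^j)+(\tfrac12-x)(q^i\varepsilon^j+\varepsilon^iq^j).
\end{equation}
The symmetric term is the electric quadrupole amplitude. The dipole term does not depend on $x$, so $I_1$ is simply replaced by
\begin{equation}
\bar I_1(P,n)=\int_0^1dx\,I_1\big(m_P,\,E_n-xE_{B'}-(1-x)E_B\big). \label{eq:Ibar}
\end{equation}
The transition moments of Ref.~\cite{fght} correspond to evaluating the integrand at $x=0$.

Let $Q=T^3+T^8/\sqrt3$. Because $[Q,[J^k,A^{ia}]]=-\epsilon^{ijk}f^{abQ}A^{jb}$, the correction between $B$ and $B'$ is
\begin{equation}
\delta M_1^k=-\sum_{P,n}\sum_{a\in P}A^{ia}\cP_n\,[Q,[J^k,A^{ia}]]\,\bar I_1(P,n). \label{eq:loop1}
\end{equation}

\subsection{Order $\mathcal{O}(m_q\ln m_q)$ correction}

After the energy and angular integrations, a vertex graph is $A^{ia}\cP_{n'}M^k\cP_nA^{ia}$ times
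\begin{equation}
\frac{1}{12\pi^2f^2}\int_m^\infty\frac{(\omega^2-m^2)^{3/2}\,d\omega}{(\omega+\delta')(\omega+\delta)}\equiv-I_2(m,\delta',\delta),
\end{equation}
where $\delta=E_n-E_B$ and $\delta'=E_{n'}-E_{B'}$. Partial fractions give
\begin{equation}
I_2(m,\delta',\delta)=\frac{\Phi(\delta')-\Phi(\delta)}{12\pi^2f^2(\delta'-\delta)},\qquad
\Phi(\delta)=(m^2-\delta^2)^2S+\left(\tfrac12\delta^3-\tfrac34\delta m^2\right)L+\delta m^2-\tfrac13\delta^3 .
\end{equation}
The polynomial in $\Phi$ is a choice of subtraction. It has been fixed so that
\begin{equation}
16\pi^2f^2I_2(m,\delta,\delta)=(2\delta^2-m^2)L-4\delta(m^2-\delta^2)S ,
\end{equation}
which reduces to the function $-m^2L$ of Ref.~\cite{fght} at $\delta=0$.

The derivative of the self-energy involves the same integral with $\delta'=\delta$. Thus
\begin{equation}
\delta M_{2\mathrm{ad}}^k=\tfrac12(Z_{B'}+Z_B)M^k-\sum_{P,n',n}\sum_{a\in P}A^{ia}\cP_{n'}M^k\cP_nA^{ia}\,I_2(m_P,\delta',\delta), \label{eq:loop2}
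\end{equation}
where $Z_B$ is the eigenvalue on $B$ of $\sum A^{ia}\cP_nA^{ia}I_2(m_P,\delta,\delta)$. For degenerate baryons, Eq.~(\ref{eq:loop2}) becomes the familiar double commutator $\frac12\sum[A^{ia},[A^{ia},M^k]]I_2$.

The tadpole has no baryon propagator and equals $\frac12\sum[T^a,[T^a,M^k]]I_2(m_P,0,0)$.\footnote{This agrees with the operator formula of Ref.~\cite{fght}. The explicit tadpole expressions listed there hold with $I_3=-I_2$ in place of $I_2$.} It multiplies $M^{(1)}$ and $M^{(0)}$, respectively, by
\begin{equation}
\omega^{(1)}=I_2(m_\pi,0,0)+\tfrac12I_2(m_K,0,0),\qquad \omega^{(0)}=\tfrac32I_2(m_K,0,0).
\end{equation}

\subsection{Closed form for arbitrary $N_c$}

The sums over spin and isospin components in Eqs.~(\ref{eq:loop1}) and (\ref{eq:loop2}) are carried out in Appendix~\ref{app:rec}. They produce the factors
\begin{eqnarray}
W^{(k)}_r(a',a;b',b)&=&(-1)^{k+r+a'+b}\sixj{k}{a}{a'}{r}{b'}{b},\label{eq:W}\\
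\Lambda_r(a',a;b)&=&\rho_bW^{(1)}_r(a',a;b,b)-\delta_{a'a}\,\rho_a/[a].
\end{eqnarray}
The complete correction to the reduced matrix elements, for $\tau=0,1$, is
\begin{eqnarray}
\delta M^{(\tau)}_{B'B}&=&-\sum_{P,n}\Lambda_1(j',j;j_n)\,X^{(\tau)}_{P,n}\,A^P_{nB'}A^P_{nB}\,\bar I_1(P,n)
+\left\{\tfrac12(Z_{B'}+Z_B)+\omega^{(\tau)}\right\}M^{(\tau)}_{B'B}\nonumber\\
&&-\sum_{P,n',n}W^{(1)}_1(j',j;j_{n'},j_n)\,W^{(\tau)}_{t}(I',I;I_{n'},I_n)\,A^P_{n'B'}M^{(\tau)}_{n'n}A^P_{nB}\,I_2(m_P,\delta',\delta). \label{eq:master}
\end{eqnarray}
Here $s'=s$, $t$ is the isospin of $P$, and
\begin{equation}
X^{(1)}_{P,n}=\Lambda_t(I',I;I_n),\qquad X^{(0)}_{P,n}=\frac{\sqrt3(s-s_n)\delta_{I'I}}{\sqrt{[I]}},\qquad
Z_B=\sum_{P,n}\frac{(A^P_{nB})^2}{[j][I]}I_2(m_P,\delta,\delta).
\end{equation}
Together with Eqs.~(\ref{eq:Api})--(\ref{eq:mu}), this gives every diagonal and transition moment of the spin-flavor tower.

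The number of terms does not grow with $N_c$. At most 9, 12, and 3 multiplets $n$ occur for $\pi$, $K$, and $\eta$. For the 27 physical moments the intermediate spin is at most $\frac52$. Consequently, however large $N_c$ is, the operator series enters only through six axial and eight magnetic coefficients.

The nucleon serves as an example. Coefficients without a subscript refer to $j=\frac12$, and primed ones to $j=\frac32$. Define
\begin{equation}
g=\tfrac16\{(N_c+2)\alpha+3\beta\},\qquad h=\tfrac12(\alpha+N_c\beta),\qquad u=\alpha+\beta,\qquad w=\alpha-3\beta .
\end{equation}
Equations (\ref{eq:Api})--(\ref{eq:AK}) give $A^\eta_{NN}=h$, together with
\begin{gather}
A^\pi_{NN}=3g,\qquad A^\pi_{\Delta N}=\gamma\sqrt{\tfrac12(N_c-1)(N_c+5)},\nonumber\\
A^K_{\Lambda N}=u\sqrt{\tfrac38(N_c+3)},\qquad A^K_{\Sigma N}=w\sqrt{\tfrac18(N_c-1)},\qquad A^K_{\Sigma^*N}=\gamma\sqrt{N_c-1}.
\end{gather}
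For these five elements set $z_n=(A^P_{nN})^2/4$. Let also $\cI^P_n=I_1(m_P,E_n-E_N)$ and $\cJ^P_{nn'}=I_2(m_P,E_n-E_N,E_{n'}-E_N)$. The tree-level values of $\mu_p+\mu_n$ and $\mu_p-\mu_n$ are $\mu_S=\frac16(\tilde\alpha+N_c\tilde\beta)$ and $\mu_V=\frac16\{(N_c+2)\tilde\alpha+3\tilde\beta\}$. Their corrections are
\begin{eqnarray}
\delta\mu_S&=&-\tfrac23z_\Lambda\cI^K_\Lambda-\tfrac23z_\Sigma\cI^K_\Sigma+\tfrac13z_{\Sigma^*}\cI^K_{\Sigma^*}
+\mu_S\left(\omega^{(0)}+3g^2\cJ^\pi_{NN}+\tfrac13h^2\cJ^\eta_{NN}\right)\nonumber\\
&&+z_\Delta\left\{\mu_S-\tfrac5{18}(\tilde\alpha'+N_c\tilde\beta')\right\}\cJ^\pi_{\Delta\Delta}
+z_{\Sigma^*}\left\{\mu_S-\tfrac5{18}(N_c-3)\tilde\beta'\right\}\cJ^K_{\Sigma^*\Sigma^*}\nonumber\\
&&+z_\Lambda\left\{\mu_S+\tfrac1{18}(N_c-3)\tilde\beta-\tfrac19\tilde\alpha\right\}\cJ^K_{\Lambda\Lambda}
+z_\Sigma\left\{\mu_S+\tfrac1{18}(N_c-3)\tilde\beta+\tfrac19\tilde\alpha\right\}\cJ^K_{\Sigma\Sigma}\nonumber\\
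&&-\tfrac1{18}(N_c-1)w\gamma\tilde\gamma\,\cJ^K_{\Sigma\Sigma^*}, \label{eq:muS}
\end{eqnarray}
and
\begin{eqnarray}
\delta\mu_V&=&-2g^2\cI^\pi_N-\tfrac29z_\Delta\cI^\pi_\Delta-\tfrac23z_\Lambda\cI^K_\Lambda+\tfrac29z_\Sigma\cI^K_\Sigma-\tfrac19z_{\Sigma^*}\cI^K_{\Sigma^*}\nonumber\\
&&+\mu_V\left(\omega^{(1)}+2g^2\cJ^\pi_{NN}+\tfrac13h^2\cJ^\eta_{NN}+z_\Lambda\cJ^K_{\Lambda\Lambda}\right)\nonumber\\
&&+z_\Delta\left\{\mu_V-\tfrac5{54}(N_c+2)\tilde\alpha'-\tfrac{25}{18}\tilde\beta'\right\}\cJ^\pi_{\Delta\Delta}-\tfrac19(N_c-1)(N_c+5)g\gamma\tilde\gamma\,\cJ^\pi_{N\Delta}\nonumber\\
&&+z_\Sigma\left\{\mu_V+\tfrac1{27}(N_c+1)\tilde\alpha+\tfrac29\tilde\beta\right\}\cJ^K_{\Sigma\Sigma}
+z_{\Sigma^*}\left\{\mu_V-\tfrac5{54}(N_c+1)\tilde\alpha'-\tfrac{10}9\tilde\beta'\right\}\cJ^K_{\Sigma^*\Sigma^*}\nonumber\\
&&-(N_c-1)(N_c+3)u\left(\tfrac1{288}w\tilde\alpha\,\cJ^K_{\Lambda\Sigma}+\tfrac1{36}\gamma\tilde\gamma\,\cJ^K_{\Lambda\Sigma^*}\right)-\tfrac1{108}(N_c^2-1)w\gamma\tilde\gamma\,\cJ^K_{\Sigma\Sigma^*}. \label{eq:muV}
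\end{eqnarray}

\subsection{Comparison with heavy baryon chiral perturbation theory results}

At $N_c=3$ the intermediate states are exactly the octet and the decuplet. By Eq.~(\ref{eq:dict}), $A^{kc}$ and $M^{kc}$ are then the $SU(3)$-symmetric vertices of HBCHPT, with arbitrary values of $D,F,\cC,\cH$ and $\mu_D,\mu_F,\mu_C,\mu_T$. In the rest frame, the HBCHPT propagator of a multiplet is its projector divided by $k^0-E_n$. The Feynman rules are thus identical, and the two theories agree graph by graph for all 27 moments and any mass splittings. The only possible difference comes from continuing the spin algebra to $d$ dimensions. It multiplies the ultraviolet poles, so it is a polynomial in the masses and amounts to a change of subtraction scheme.

Two checks of the explicit formulas are available. First, at $N_c=3$ and with the splittings dropped as in Ref.~\cite{fght}, Eqs.~(\ref{eq:muS}) and (\ref{eq:muV}) reproduce the proton and neutron results of loops 1 and 2(a)--2(d) found there.

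Second, take $A^{kc}=M^{kc}=G^{kc}$ with degenerate baryons and any $N_c$. The $\cJ$ terms of Eq.~(\ref{eq:muV}), some of which grow like $N_c^3$, add up to
\begin{equation}
\mu_V\left(\tfrac12\cJ^\pi+\tfrac38\cJ^K+\tfrac1{12}\cJ^\eta\right),\qquad \mu_V=\tfrac16(N_c+2).
\end{equation}
This displays the large-$N_c$ cancellations of Ref.~\cite{fhjm}. The three coefficients sum to $\frac{23}{24}$, as required by $[G^{ia},[G^{ia},G^{kc}]]=\frac{23}{12}G^{kc}$.

\section{\label{sec:sb}Explicit $SU(3)$ symmetry breaking and sum rules}

\subsection{Combinations free of counterterms}

Counterterms linear in the quark masses transform as the product of $Q$ and $\lambda^8$. This product has nonzero components in $\mathbf1$, $\mathbf8_S$, $\mathbf{10}+\overline{\mathbf{10}}$, and $\mathbf{27}$, and its $\mathbf8_S$ component is not parallel to $Q$. At $N_c=3$ it therefore gives five independent structures for the octet, three for the decuplet, and three for the transitions. These are the eleven parameters of Ref.~\cite{fght}. With the four tree-level constants, they leave $27-15=12$ linear relations among the moments.

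Six of these are the $I=2$ and $I=3$ isospin relations \cite{lebed}. The other six are their images under $u\leftrightarrow s$. Indeed, $Q$ is a $U$-spin scalar, and the quark mass matrix contains only $U$-spin ranks 0 and 1. The following combinations vanish on every operator of rank at most 1:
\begin{subequations}\label{eq:Rdef}
\begin{eqnarray}
R_1&=&\mu_n+\mu_{\Xi^0}-\tfrac12(\mu_{\Sigma^0}+3\mu_\Lambda)-\sqrt3\,\mu_{\Sigma^0\Lambda},\\
R_2&=&\mu_{\Delta^0}-2\mu_{{\Sigma^*}^0}+\mu_{{\Xi^*}^0},\\
R_3&=&\mu_{\Delta^-}-2\mu_{{\Sigma^*}^-}+\mu_{{\Xi^*}^-},\\
R_4&=&\mu_{\Delta^0n}+\mu_{{\Xi^*}^0\Xi^0}-\mu_{{\Sigma^*}^0\Sigma^0}-\sqrt3\,\mu_{{\Sigma^*}^0\Lambda},\\
R_5&=&\mu_{{\Sigma^*}^-\Sigma^-}-\mu_{{\Xi^*}^-\Xi^-},\\
R_6&=&\mu_{\Delta^-}-3\mu_{{\Sigma^*}^-}+3\mu_{{\Xi^*}^-}-\mu_{\Omega^-}.
\end{eqnarray}
\end{subequations}
The last is a third difference in a $U=\frac32$ multiplet, so it also vanishes on rank 2.

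The twelve relations are independent. In the decuplet they state that $\mu$ is linear in the charge at fixed hypercharge and vice versa, which leaves four free values. In the other two sectors each relation contains a moment absent from the rest. The list is therefore complete.

The tree-level classification is standard \cite{okubo,lebed,jen12}, and the analog of $R_6=0$ for decuplet masses is known to survive at one loop \cite{lebedm}. The question addressed here is what loops do to Eqs.~(\ref{eq:Rdef}).

\subsection{Graphs that contribute through order $p^4$}

Count $m_P\sim\Delta\sim p$ and $m_q\sim p^2$, so that tree-level moments arise at order $p^2$. Through order $p^4$ one needs tree graphs, and one-loop graphs with at most one vertex from the second-order baryon Lagrangian $\mathcal{L}^{(2)}$. Besides the graphs of Sec.~\ref{sec:loop}, these include recoil corrections and two-meson vertices with further unknown couplings. All of them are covered by the following argument, which holds for any fixed $N_c$. The initial baryon is at rest, and the gauge is $\varepsilon^0=0$, $\boldsymbol\varepsilon\cdot\mathbf{q}=0$.

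\emph{Tree graphs.} The field strength counts as $p^2$, so these graphs contain at most one power of $m_q$. This includes the dependence that enters through the photon energy. Their rank is at most 1.

\emph{Charged mesons without a quark mass vertex.} Here $U$-spin is broken only by the meson propagator. Since $(\pi^+,K^+)$ is a doublet, any function of their masses is a $2\times2$ matrix, which has only ranks 0 and 1. This disposes of loop 1 with $SU(3)$-symmetric baryon masses, and of all charged-meson recoil and tadpole graphs.

\emph{Charged mesons with a quark mass vertex.} By parity, the quark mass terms of $\mathcal{L}^{(2)}$ contain an even number of mesons. The two-meson term is spin independent and gives no dipole amplitude. There remains the insertion of the flavor-breaking baryon mass $e$, of rank at most 1, with all other vertices of lowest order. If the photon is attached to a meson-baryon vertex, the integrand is odd in the loop three-momentum and the graph vanishes. What is left is the term of Eq.~(\ref{eq:loop1}) linear in $e$, which involves $I_1'=\partial I_1/\partial\delta$.

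Write the weight of the pion loop as $I_1'(m_K,\delta)+\cG(\delta)$, where
\begin{equation}
\cG(\delta)=I_1'(m_\pi,\delta)-I_1'(m_K,\delta)=\frac{M_N}{8\pi^2f^2}\left\{\ln\frac{m_K^2}{m_\pi^2}-2\delta\,[S(m_\pi,\delta)-S(m_K,\delta)]\right\}. \label{eq:G}
\end{equation}
The part common to $\pi$ and $K$ breaks $U$-spin only through $e$ and has rank at most 1. The remainder is the pion loop with weight $\cG$, and its rank is at most 2.

\emph{Neutral mesons.} These commute with $Q$, so no lowest-order vertex couples them, or the baryon, to a transverse photon. The single $\mathcal{L}^{(2)}$ vertex must then be the photon vertex, and no quark mass vertex is possible. Apart from $M^k$, parity allows two types: the baryon kinetic term, and terms with one spatial derivative on the baryon and a time derivative on the meson. The first gives a numerator $k^ik^j\,\boldsymbol\varepsilon\cdot\mathbf{k}$ and the second gives $k^0\varepsilon^ik^j$. Both are odd in $\mathbf{k}$ and integrate to zero. On an external line the kinetic vertex vanishes by transversality.

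Only Eq.~(\ref{eq:loop2}) remains, with $\delta$ and $\delta'$ depending on the spins alone. The flavor matrix of its loop integrals is a combination of $\delta^{ab}$, $d^{ab8}$, and $\delta^{a8}\delta^{b8}$, as in Ref.~\cite{jen96}. The first two have rank at most 1. The third has rank at most 2, and its coefficient is
\begin{equation}
\cF(\delta',\delta)=I_2(m_\eta,\delta',\delta)-\tfrac43I_2(m_K,\delta',\delta)+\tfrac13I_2(m_\pi,\delta',\delta). \label{eq:F}
\end{equation}

It follows that, \emph{through order $p^4$ and for any $N_c$, the magnetic moment operator has no $U$-spin component of rank 3 or higher. Its rank-2 component is that of the sum of two graphs: the $\eta$ loop in Eq.~(\ref{eq:loop2}) with $I_2\to\cF$, and the pion loop in Eq.~(\ref{eq:loop1}), expanded to first order in $e$, with $I_1'\to\cG$.}

The function $\cG$ is independent of $\mu$. So is $\cF$, because the subtractions in $I_2$ are at most linear in $m^2$ and $3m_\eta^2=4m_K^2-m_\pi^2$ at this order. The result is therefore finite and independent of the subtraction scheme. The expansion in $e$ presupposes that $\Delta$ does not coincide with a meson mass.

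\subsection{Results for $N_c=3$}

Pions conserve strangeness, so a multiple of the strangeness can be removed from $e$. A constant for each of the two multiplets can be absorbed in $\Delta$. The Gell-Mann--Okubo and equal-spacing rules then leave
\begin{equation}
e_N=e_\Xi=e_{\Sigma^*}=0,\qquad e_\Lambda=-\tfrac14\sigma,\qquad e_\Sigma=\tfrac34\sigma,\qquad e_\Delta=-e_{\Xi^*}=-\tfrac12e_\Omega=\zeta, \label{eq:e}
\end{equation}
where $\sigma=M_\Sigma-M_\Lambda$ and $\zeta=\frac12(M_\Xi-M_N)-(M_{\Xi^*}-M_{\Sigma^*})$.

Subscripts $0,+,-$ on $\cF$ will denote the arguments $0,\Delta,-\Delta$, and
\begin{equation}
\cG^\pm_k=\int_0^1dx\,x^k\,\cG(\pm x\Delta).
\end{equation}
The two graphs are evaluated in Appendix~\ref{app:n3}. Up to corrections of order $p^5$, they yield
\begin{eqnarray}
R_1&=&\mu_D\left\{(\tfrac23D^2-4F^2)\cF_{00}-\tfrac16\cC^2\cF_{++}\right\}+\tfrac13F\cC\mu_T\cF_{0+}\nonumber\\
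&&-2DF\sigma\,\cG(0)+\cC^2(\tfrac1{12}\sigma+\tfrac19\zeta)\,\cG(\Delta),\label{eq:R1}\\
R_2&=&\tfrac13\cC^2\mu_D\cF_{--}+\tfrac1{18}\cC\cH\mu_T\cF_{0-}-\tfrac13\cC^2\zeta\,\cG(-\Delta),\\
R_3&=&\tfrac1{12}\cC^2(\mu_D-3\mu_F+3\mu_C)\cF_{--}-\tfrac2{27}\cH^2\mu_C\cF_{00}-\tfrac13\cC^2\zeta\,\cG(-\Delta),\\
\sqrt2R_4&=&\mu_T\left(\tfrac14D^2-\tfrac34F^2-\tfrac5{18}F\cH-\tfrac5{108}\cH^2\right)\cF_{00}-\tfrac23(D-F)\cC\mu_D\cF_{0-}\nonumber\\
&&+\tfrac1{72}\cC^2\mu_T(3\cF_{--}-3\cF_{++}+\cF_{+-})\nonumber\\
&&-\tfrac23\cC D\sigma\,\cG^-_0+\tfrac16\cC(D\sigma-4F\zeta)\,\cG^-_1+\tfrac5{54}\cC\cH(3\sigma-8\zeta)\,\cG^+_1,\\
\sqrt2R_5&=&\tfrac13(D+F)\cC(\mu_D-3\mu_F)\cF_{0-}-\tfrac5{27}\cC\cH\mu_C\cF_{0+}\nonumber\\
&&+\tfrac13\cC D\sigma\,\cG^-_0+\cC(\zeta-\tfrac34\sigma)\left\{\tfrac13(D-F)\,\cG^-_1+\tfrac5{27}\cH\,\cG^+_1\right\},\\
R_6&=&0.\label{eq:R6}
\end{eqnarray}
Only masses and the leading axial and magnetic couplings appear.

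The $\cG$ terms are of order $m_q\ln m_q$, like the $\cF$ terms. They are absent from Refs.~\cite{li2,fght,fg}. The term $-2DF\sigma\cG(0)$ comes from the octet mass insertions already considered in Ref.~\cite{ms}. In particular, loop 1 with multiplet-averaged masses assigns equal corrections to the two $U$-spin-forbidden transitions in $R_5$, whereas the $\cG$ terms split them.

As a check, the $\cF$ terms must cancel for $\Delta=0$ and $A^{kc}=M^{kc}=G^{kc}$, since the double commutator is then an $SU(6)$ generator, of rank at most 1. This corresponds to $(D,F,\cC,\cH)=(\frac12,\frac13,-1,-\frac32)$ and $(\mu_D,\mu_F,\mu_C,\mu_T)=(\frac12,\frac13,\frac12,-2)$. The cancellation occurs in each of $R_1,\ldots,R_5$.

\section{\label{sec:num}Numerical analysis}

Only $R_1$ can be formed from measured moments. No fit is needed, and the numbers below follow by direct substitution.

The inputs, in GeV, are $m_\pi=0.138$, $m_K=0.496$, $m_\eta=0.567$ (from the mass relation), $M_N=0.939$, $\Delta=0.231$, $\sigma=0.077$, and $\zeta=0.043$. They give
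\begin{equation}
\cF_{00}=-0.051,\quad \cF_{0+}=-0.035,\quad \cF_{++}=-0.024,\quad \cG(0)=3.52\ \mathrm{GeV}^{-1},\quad \cG(\Delta)=1.30\ \mathrm{GeV}^{-1}.
\end{equation}
For the couplings, the representative values $D=0.80$, $F=0.46$, $\cC=-1.5$ are used, together with $\mu_D=2.47$ and $\mu_T=-14.2$ from the symmetric fit of Ref.~\cite{fght}.

With degenerate baryons, $R_1=-0.07\,\mu_N$. Keeping $\Delta$ reduces the $\cF$ terms to $-0.04\,\mu_N$. The $\cG$ terms add $-0.17\,\mu_N$, so they dominate, and the total is $R_1\approx-0.2\,\mu_N$. Combined with the measured diagonal moments, this implies $|\mu_{\Sigma^0\Lambda}|\approx1.36\,\mu_N$.

The experimental value quoted in Ref.~\cite{fght} is $(1.61\pm0.08)\,\mu_N$, which corresponds to $R_1=(0.22\pm0.14)\,\mu_N$. The difference is about three experimental standard deviations, or 15\% of the transition moment. It cannot be removed by any counterterm of order $p^4$. Corrections of order $p^5$ have not been estimated and could be of this size.

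\section{\label{sec:con}Concluding remarks}

The one-loop graphs studied in Ref.~\cite{fght} have been evaluated for any $N_c$, with all operators of the $1/N_c$ expansion and with exact dependence on the baryon masses. The result, Eq.~(\ref{eq:master}), replaces the reduction of operator products by a short sum over intermediate multiplets. It extends the agreement with HBCHPT to all 27 moments and to nondegenerate baryons.

Equation (\ref{eq:master}) does not include the recoil and two-meson-vertex graphs, which affect individual moments at order $p^4$. They have been shown to drop out of the sum rules, so Eqs.~(\ref{eq:R1})--(\ref{eq:R6}) are complete to that order. These six formulas exhaust the linear predictions that are independent of counterterms, apart from isospin. The decuplet and transition sum rules could be tested in lattice QCD, where $m_s-m_{u,d}$ can be made small. A better measurement of $\mu_{\Sigma^0\Lambda}$ would test the remaining one.

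\appendix

\section{\label{app:me}Matrix elements of baryon operators}

The quark operators are bosonic. The highest state with $\nu=N_c-2s$ light quarks and isospin $I$ is chosen as a positive multiple of
\begin{equation}
(u_\uparrow^\dagger)^{2I}(u_\uparrow^\dagger d_\downarrow^\dagger-u_\downarrow^\dagger d_\uparrow^\dagger)^r|0\rangle,\qquad r=\tfrac12\nu-I .
\end{equation}
The squared norm of this state is $r!\,(2I+r+1)!/(2I+1)$. Applying $u_\uparrow^\dagger$ and $d_\downarrow^\dagger$ gives the doubly reduced elements of the light-quark creation operator,
\begin{equation}
\langle I+\tfrac12\|q^\dagger\|I\rangle=\sqrt{[I][I+\tfrac12](\tfrac12\nu+I+2)},\qquad
\langle I-\tfrac12\|q^\dagger\|I\rangle=\sqrt{[I][I-\tfrac12](\tfrac12\nu-I+1)}. \label{eq:q}
\end{equation}
Applying $\frac12u_\uparrow^\dagger d_\downarrow$, the highest component of $G$, gives the element $\frac12\{[I][I+1]r(r+2I+2)\}^{1/2}$ for $I\to I+1$. The diagonal element is $\frac14(\nu+2)[I]$ \cite{djm94}. Both are contained in
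\begin{equation}
\langle I'\|G\|I\rangle=\tfrac14\sqrt{[I][I']}\sqrt{(\nu+2)^2-\{I'(I'+1)-I(I+1)\}^2}.
\end{equation}

An operator acting on the light spin alone acquires the factor $\ell_{B'B}$ when the strange spin is coupled, by Eq.~(7.1.7) of Ref.~\cite{edmonds}. This gives Eq.~(\ref{eq:Api}). Equation (\ref{eq:Aeta}) follows from $2\sqrt3\,G^{k8}=3J^k_{\mathrm{light}}-2J^k$ and $2\sqrt3\,T^8=N_c-6s$.

For kaons, flavor covariance gives
\begin{equation}
\tfrac1{\sqrt2}(A^{k4}+iA^{k5})=-\sqrt{\tfrac23}\,[T^4+iT^5,A^{k8}],
\end{equation}
and likewise for the other kaon components. This is Eq.~(\ref{eq:AK}), with $\kappa_j$ the isospin-reduced element of the doublet $(T^4+iT^5,T^6+iT^7)$ or of its conjugate. The overall sign of each doublet is irrelevant, because it appears twice in every graph.

The doublet is the spin scalar product of $q^\dagger$ with the strange annihilation operator, whose reduced element has magnitude $\sqrt{2s(2s+1)}$. By Eq.~(7.1.6) of Ref.~\cite{edmonds}, up to a constant phase,
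\begin{equation}
\kappa_j(I',s-\tfrac12;I,s)=(-1)^{j+I+s}\sixj{j}{I}{s}{\frac12}{s-\frac12}{I'}\sqrt{2s(2s+1)}\,\langle I'\|q^\dagger\|I\rangle .
\end{equation}
For $I'=I+\frac12$ and $I'=I-\frac12$, the $6j$ symbol is $(-1)^{j+I+s}\{[I][I']2s(2s+1)\}^{-1/2}$ times $\{(j-I+s)(j+I-s+1)\}^{1/2}$ and $\{(j+I+s+1)(I+s-j)\}^{1/2}$, respectively. With Eq.~(\ref{eq:q}), this proves the first two of Eqs.~(\ref{eq:kappa}). The third is the conjugation rule for reduced elements.

\section{\label{app:rec}Sums over intermediate states}

Consider one $SU(2)$ group, a tensor $X$ of rank $r$, and a tensor $O$ of rank $k$. The definition of the $6j$ symbol reads
\begin{eqnarray}
\sum_n\langle am\,r\mu|bn\rangle\langle bn\,kq|b'n'\rangle&=&\sum_{cm'}(-1)^{k+r+c+b}\sqrt{[c][b]}\sixj{k}{a}{c}{r}{b'}{b}\nonumber\\
&&\times\langle am\,kq|cm'\rangle\langle cm'\,r\mu|b'n'\rangle .
\end{eqnarray}
Multiply by $\langle a'm''\,r\mu|b'n'\rangle$ and sum over $\mu$ and $n'$. Orthogonality sets $c=a'$ and supplies a factor $[b']/[a']$. For real reduced elements, normalized as in Eq.~(\ref{eq:we}), it follows that
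\begin{equation}
\Big(\sum_\mu X_\mu^\dagger\cP_{b'}O\,\cP_bX_\mu\Big)_{a'a}=W^{(k)}_r(a',a;b',b)\,X_{b'a'}O_{b'b}X_{ba}. \label{eq:rec}
\end{equation}

Applying Eq.~(\ref{eq:rec}) to spin and to isospin gives the second line of Eq.~(\ref{eq:master}). For $O=1$ it gives $Z_B$, since $W^{(0)}_r(a,a;b,b)=\{[a][b]\}^{-1/2}$.

For loop 1, write
\begin{equation}
X_\mu^\dagger\cP_b[J,X_\mu]=X_\mu^\dagger\cP_bJX_\mu-X_\mu^\dagger\cP_bX_\mu J .
\end{equation}
The reduced element of $J$ is $\rho_b$, so the sum over $\mu$ gives $\Lambda_r(a',a;b)X_{ba'}X_{ba}$. The commutator with $T^3$ is treated in the same way. The commutator with $T^8$ multiplies the matrix element by $\sqrt3(s-s_n)$. This yields the first term of Eq.~(\ref{eq:master}).

\section{\label{app:n3}Complete expressions for the sum rules}

\subsection{The $\eta$ loop}

At $N_c=3$, Eq.~(\ref{eq:Aeta}) gives $\sqrt2\,a_{\frac12\frac12}=-d_-,\,-2D,\,2D,\,-d_+$ for $N,\Lambda,\Sigma,\Xi$, where $d_\pm=D\pm3F$. For a decuplet baryon of hypercharge $Y$, $a_{\frac32\frac32}=-\frac{\sqrt5}3\cH Y$. In the $\Sigma$ and $\Xi$ sectors, $a_{\frac32\frac12}=-a_{\frac12\frac32}=-\cC$. The spin factors are listed in Table~\ref{t:W}.

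\begin{table}[h]
\caption{\label{t:W}Values of $W^{(1)}_1(j',j;j_{n'},j_n)$. Columns are labeled by $(j_{n'},j_n)$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$(j',j)$&$(\frac12,\frac12)$&$(\frac32,\frac12)$&$(\frac12,\frac32)$&$(\frac32,\frac32)$\\ \hline
$(\frac12,\frac12)$&$-1/6$&$1/3$&$-1/3$&$\sqrt{10}/12$\\
$(\frac32,\frac12)$&$-1/3$&$\sqrt{10}/12$&$1/12$&$-1/6$\\
$(\frac32,\frac32)$&$\sqrt{10}/12$&$1/6$&$-1/6$&$11/60$
\end{tabular}
\end{ruledtabular}
\end{table}

With $I_2\to\cF$ and $\cF_*=\frac14\cF_{++}+\frac18\cF_{--}-\frac1{12}\cF_{+-}$, the $\eta$ terms of Eq.~(\ref{eq:master}) are, for the octet,
\begin{eqnarray}
\delta\mu_n&=&-\tfrac29d_-^2\mu_D\cF_{00},\qquad \delta\mu_\Lambda=-\tfrac49D^2\mu_D\cF_{00},\nonumber\\
\delta\mu_{\Xi^0}&=&-\tfrac29d_+^2\mu_D\cF_{00}-\tfrac13\cC^2\mu_D\cF_{++}+\tfrac19d_+\cC\mu_T\cF_{0+},\nonumber\\
\delta\mu_{\Sigma^0}&=&\tfrac49D^2\mu_D\cF_{00}+\tfrac16\cC^2\mu_D\cF_{++}-\tfrac19D\cC\mu_T\cF_{0+},\nonumber\\
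\sqrt3\,\delta\mu_{\Sigma^0\Lambda}&=&-\tfrac23D^2\mu_D\cF_{00}-\tfrac14\cC^2\mu_D\cF_{++}+\tfrac16D\cC\mu_T\cF_{0+},
\end{eqnarray}
for the decuplet,
\begin{eqnarray}
\delta\mu_{\Delta^0}&=&0,\qquad \delta\mu_{{\Sigma^*}^0}=-\tfrac1{12}\cC^2\mu_D\cF_{--},\qquad
\delta\mu_{{\Xi^*}^0}=\tfrac16\cC^2\mu_D\cF_{--}+\tfrac1{18}\cC\cH\mu_T\cF_{0-},\nonumber\\
\delta\mu_{\Delta^-}&=&\tfrac14\delta\mu_{\Omega^-}=-\tfrac1{27}\cH^2\mu_C\cF_{00},\nonumber\\
\delta\mu_{{\Sigma^*}^-}&=&-\tfrac1{12}\cC^2(\mu_D-3\mu_F+3\mu_C)\cF_{--},\qquad
\delta\mu_{{\Xi^*}^-}=\delta\mu_{{\Sigma^*}^-}+\delta\mu_{\Delta^-},
\end{eqnarray}
and for the transitions,
\begin{eqnarray}
\sqrt2\,\delta\mu_{\Delta^0n}&=&-\tfrac1{216}(9d_-^2-10d_-\cH+5\cH^2)\mu_T\cF_{00},\nonumber\\
\sqrt2\,\delta\mu_{{\Xi^*}^0\Xi^0}&=&-\tfrac1{216}(9d_+^2+10d_+\cH+5\cH^2)\mu_T\cF_{00}+\tfrac29d_+\cC\mu_D\cF_{0-}-\tfrac13\cC^2\mu_T\cF_*,\nonumber\\
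\sqrt2\,\delta\mu_{{\Sigma^*}^0\Sigma^0}&=&-\tfrac1{12}D^2\mu_T\cF_{00}+\tfrac29D\cC\mu_D\cF_{0-}-\tfrac16\cC^2\mu_T\cF_*,\nonumber\\
\sqrt6\,\delta\mu_{{\Sigma^*}^0\Lambda}&=&-\tfrac14D^2\mu_T\cF_{00}+\tfrac23D\cC\mu_D\cF_{0-}-\tfrac1{16}\cC^2\mu_T\cF_{--},\nonumber\\
\sqrt2\,\delta\mu_{{\Sigma^*}^-\Sigma^-}&=&\tfrac29D\cC(\mu_D-3\mu_F)\cF_{0-},\nonumber\\
\sqrt2\,\delta\mu_{{\Xi^*}^-\Xi^-}&=&-\tfrac19d_+\cC(\mu_D-3\mu_F)\cF_{0-}+\tfrac5{27}\cC\cH\mu_C\cF_{0+}.
\end{eqnarray}
Substitution in Eqs.~(\ref{eq:Rdef}) gives the $\cF$ terms of Eqs.~(\ref{eq:R1})--(\ref{eq:R6}).

\subsection{The pion loop}

Equation (\ref{eq:Api}) gives
\begin{gather}
A^\pi_{NN}=3(D+F),\qquad A^\pi_{\Xi\Xi}=3(F-D),\qquad A^\pi_{\Sigma\Sigma}=6F,\qquad A^\pi_{\Sigma\Lambda}=-\sqrt6D,\nonumber\\
A^\pi_{\Delta N}=-2\sqrt2\,\cC,\qquad A^\pi_{\Sigma^*\Lambda}=-\sqrt3\,\cC,\qquad A^\pi_{\Sigma^*\Sigma}=A^\pi_{\Xi^*\Xi}=-\sqrt2\,\cC .
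\end{gather}
The diagonal decuplet elements are $-\frac29\sqrt{15}\,\cH\rho_I$, and $A^\pi_{BB'}=(-1)^{j-j'+I-I'}A^\pi_{B'B}$. The coefficients $b(n)$ of $\bar I_1(\pi,n)$ in the moments are listed in Table~\ref{t:b}.

\begin{table}[h]
\caption{\label{t:b}Coefficients $b(n)$ of the pion loop, with the intermediate multiplet $n$ in brackets. They vanish for $\Sigma^0$, $\Lambda$, $\Omega^-$, and ${\Sigma^*}^0\Sigma^0$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Moment&Intermediate octet&Intermediate decuplet\\ \hline
$n$&$(D+F)^2\ [N]$&$\frac29\cC^2\ [\Delta]$\\
$\Xi^0$&$-(D-F)^2\ [\Xi]$&$\frac19\cC^2\ [\Xi^*]$\\
$\sqrt3\,\Sigma^0\Lambda$&$4DF\ [\Sigma]$&$\frac13\cC^2\ [\Sigma^*]$\\
$\Delta$&$-\frac13\cC^2I_3\ [N]$&$-\frac2{27}\cH^2I_3\ [\Delta]$\\
$\Sigma^*$&$-\frac14\cC^2I_3\ [\Lambda]$, $-\frac1{12}\cC^2I_3\ [\Sigma]$&$-\frac2{27}\cH^2I_3\ [\Sigma^*]$\\
$\Xi^*$&$-\frac13\cC^2I_3\ [\Xi]$&$-\frac2{27}\cH^2I_3\ [\Xi^*]$\\
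$\sqrt2\,\Delta^0n$&$\frac13\cC(D+F)\ [N]$&$-\frac{25}{27}\cC\cH\ [\Delta]$\\
$\sqrt2\,{\Xi^*}^0\Xi^0$, $-\sqrt2\,{\Xi^*}^-\Xi^-$&$\frac13\cC(D-F)\ [\Xi]$&$-\frac5{27}\cC\cH\ [\Xi^*]$\\
$\sqrt6\,{\Sigma^*}^0\Lambda$&$\frac23\cC D\ [\Sigma]$&$-\frac{10}9\cC\cH\ [\Sigma^*]$\\
$\sqrt2\,{\Sigma^*}^-\Sigma^-$&$-\frac13\cC D\ [\Lambda]$, $\frac13\cC F\ [\Sigma]$&$\frac5{27}\cC\cH\ [\Sigma^*]$
\end{tabular}
\end{ruledtabular}
\end{table}

Expanding Eq.~(\ref{eq:Ibar}) to first order in $e$ shows what multiplies each coefficient. Within one $SU(3)$ multiplet the factor is
\begin{equation}
\{e_n-\tfrac12(e_B+e_{B'})\}\,\cG(\delta),
\end{equation}
with $\delta=0$ or $\pm\Delta$ according to the spins. For a transition from an octet baryon $B$ to a decuplet baryon $T$, the factors for octet and decuplet intermediate states are, respectively,
\begin{equation}
(e_n-e_B)\,\cG^-_0-(e_T-e_B)\,\cG^-_1,\qquad (e_n-e_T)\,\cG^+_0+(e_T-e_B)\,\cG^+_1 .
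\end{equation}
Inserting Eq.~(\ref{eq:e}) and forming the combinations (\ref{eq:Rdef}) gives the $\cG$ terms of Eqs.~(\ref{eq:R1})--(\ref{eq:R6}). For instance, each decuplet moment receives $\frac13\cC^2\zeta\,YI_3\,\cG(-\Delta)$. This contributes $-\frac13\cC^2\zeta\,\cG(-\Delta)$ to both $R_2$ and $R_3$, and nothing to $R_6$.

\end{document}
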